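# Edge exchanges and the diameter of random spanning trees in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph independent uniform labels $\omega_f$, and sample a spanning tree with probability proportional to $\exp(-\beta\sum_{f\in T}\omega_f)$. Makowiec, Salvi and Sun proved that its diameter has order $n^{1/2}$ when $\beta\le Cn/\log n$, and order $n^{1/3}$ when $\beta\ge n^{4/3}\log n$. We give a short, self-contained proof based on exchanging one edge of the tree for another. It uses no random walks, no electrical or spectral theory, and no earlier theorem on random trees or near-critical random graphs.

## 1. Introduction

Let $(\omega_f)$ be independent uniform $[0,1]$ labels on the edges of the complete graph on $V=\{1,\dots,n\}$. For $\beta\ge0$ put
$$
w_f=e^{-\beta\omega_f},\qquad w_\omega(T)=\prod_{f\in T}w_f,\qquad Z(\omega)=\sum_T w_\omega(T),
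$$
where the sum is over spanning trees. Given $\omega$, the random tree $\mathcal T$ equals $T$ with probability $w_\omega(T)/Z(\omega)$. We write $\mathbb P$ for the joint law of $(\omega,\mathcal T)$.

**Theorem 1.** *For all $B,\delta>0$ there is $A=A(B,\delta)$ such that the following hold for all sufficiently large $n$.*

1. *If $0\le\beta\le Bn/\log n$, then $\mathbb P\big(A^{-1}n^{1/2}\le\operatorname{diam}\mathcal T\le An^{1/2}\big)\ge1-\delta$.*
2. *If $\beta\ge B^{-1}n^{4/3}\log n$, then $\mathbb P\big(A^{-1}n^{1/3}\le\operatorname{diam}\mathcal T\le An^{1/3}\big)\ge1-\delta$.*

This contains the main theorem of Makowiec, Salvi and Sun [11, Theorem 1.1], which is part 1 for some $B>0$ and part 2 for $B=1$.

### Previous proofs

Kúsz [8] independently proved the same estimates for $\beta\ll n/\log n$ and $\beta\gg n^{4/3}\log n$. To my knowledge, [8] and [11] contain the only previous proofs. Both rest on substantial earlier work.

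At low disorder, both show that the weighted graph is a balanced expander. They then invoke the theorem of Michaeli, Nachmias and Shalev [13] on uniform spanning trees of high-dimensional graphs, extended to weighted graphs in [10]. Cai [3] recently gave a short lower bound on the expected distance in weighted spanning trees of transitive graphs. The weighted graph here is not transitive, and we need two-sided bounds in probability.

At high disorder, both adapt the proof of Addario-Berry, Broutin and Reed [1] that the minimum spanning tree has diameter of order $n^{1/3}$. The proof in [11] imports estimates on the size, excess and longest paths of near-critical components [1, 9], and on the diameter of critical components [14]. It also needs an analysis of Wilson's algorithm in the random environment. The proof in [8] uses the Aldous–Broder algorithm instead.

### What is new

Throughout, $n$ is large, constants in $O(\cdot)$ are absolute, and $o(1)$ error probabilities depend only on $n$. An *exchange* replaces a spanning tree $T$ by a spanning tree $T-f+g$, where $f\in T$ and $g\notin T$.

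At low disorder, a double count shows that **any** law on trees that changes by a bounded factor under an exchange has diameter of order $\sqrt n$ (Proposition 5). Swapping two labels shows that the law of $\mathcal T$ has this property, up to an error $o(1)$. This gives the following bound.

**Theorem 2.** *Let $\beta\ge0$, $\lambda\ge1$ and $\kappa=1+n^{20\beta/n}$. With probability at least $1-48/\lambda-o(1)$,*
$$
\lambda^{-1}\sqrt{n/\kappa}\le\operatorname{diam}\mathcal T\le\lambda\sqrt{\kappa n}.
$$

At high disorder, we use only that no exchange lowers the total label of $\mathcal T$ by much. Call a spanning tree $T$ *$\eta$-minimal* if $\omega_f\le\omega_g+\eta$ for every exchange $T-f+g$.

**Theorem 3.** *Let $1\le\lambda\le n^{1/3}$ and $\eta=\lambda n^{-4/3}/10$. With probability at least $1-O(1/\lambda)-o(1)$, every $\eta$-minimal spanning tree $T$ satisfies*
$$
\lambda^{-1}n^{1/3}\le\operatorname{diam}T\le\lambda^3n^{1/3}.
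$$

This includes the minimum spanning tree. The proof keeps the geometric sequence of percolation scales from [1], but replaces all the imported estimates by two short lemmas. One argument covers every scale from the critical window up to connectivity, so no separate final stage is needed. The lower bound becomes a first-moment count of paths.

**Proof of Theorem 1 from Theorems 2 and 3.** In part 1 we have $\kappa\le1+e^{20B}$, so Theorem 2 with a large constant $\lambda$ suffices.

For part 2, fix $\omega$ and edges $f,g$ with $\omega_f>\omega_g+\eta$. On the trees that admit the exchange $T\mapsto T-f+g$, this map is injective and multiplies the weight by at least $e^{\beta\eta}$. These trees therefore have total probability at most $e^{-\beta\eta}$. Summing over $f,g$ gives
$$
\mathbb P(\mathcal T\text{ is not }\eta\text{-minimal})\le n^4e^{-\beta\eta}.
$$
Apply Theorem 3 with a large constant $\lambda\ge50B$. Then $\beta\eta\ge5\log n$, so this probability is at most $1/n$. ∎

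A tolerance of order $\log n/\beta$ also underlies [11, Lemma 4.3] and the corresponding step in [8].

## 2. Tools

Besides the inequalities of Markov and Jensen, we use four textbook inequalities. For the first see [6, Theorem 2.1], and for the last two see [5, §§2.2–2.3].

- **Chernoff.** A binomial variable $X$ satisfies $\mathbb P(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}$.
- **Kolmogorov–Doob.** A martingale with $Y_0=1$ satisfies $\mathbb P(\max_{j\le t}|Y_j-1|\ge y)\le\operatorname{Var}(Y_t)/y^2$.
- **Harris.** If $X$ is a bounded decreasing function of independent real random variables, and $\mathcal E$ is an increasing event of positive probability, then $\mathbb E[X\mid\mathcal E]\le\mathbb EX$.
- **van den Berg–Kesten (BK).** In a finite random graph with independent edges, the probability that two increasing events are witnessed by disjoint edge sets is at most the product of their probabilities.

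Let $G(p)$ be the graph on $V$ formed by the edges with $\omega_f\le p$. It has the Erdős–Rényi law $G(n,p)$. Put $p_*=20\log n/n$. Let $\mathcal C$ be the event that, for every $S\subseteq V$, at least $p_*|S|(n-|S|)/2$ edges of $G(p_*)$ join $S$ to its complement. On $\mathcal C$, the graph $G(p_*)$ is connected.

**Lemma 4.** $\mathbb P(\mathcal C)=1-o(1)$.

*Proof.* If $|S|=j\le n/2$, the expected number of such edges is at least $10j\log n$. By Chernoff's inequality, $\mathbb P(\mathcal C^c)\le\sum_{j\ge1}n^jn^{-5j/4}=o(1)$. ∎

## 3. Low disorder

### 3.1 A double count

The next proof is a switching argument. Moving subtrees has been used to study tree heights in other settings, for example in [4].

**Proposition 5.** *Let $\kappa\ge1$. Let $\nu$ be a probability measure on the trees with vertex set $V$ such that $\nu(T)\le\kappa\,\nu(T')$ whenever $T$ and $T'$ differ by an exchange. Then, for all $t>0$,*
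$$
\mathbb E_\nu\operatorname{diam}T\le40\sqrt{\kappa n},\qquad \nu(\operatorname{diam}T<t)\le8\kappa t^2/n.
$$

*Proof.* Root every tree at vertex $1$. Let $T_u$ consist of $u$ and its descendants. The *height* of $u$ is the largest distance from $u$ to a vertex of $T_u$. For integers $r\ge0$, let $N_r$ be the number of vertices of height at least $r$, and put $M_r=N_r+r$. A longest path from the root has at most $r$ vertices of height less than $r$, so
$$
\operatorname{diam}T\le2M_r. \tag{1}
$$

A *move* is a triple $(T,u,v)$ with $v\notin T_u$. Its result $T'$ is obtained by making $v$ the parent of $u$. Thus $T'$ equals $T$ or differs from it by an exchange. The *reverse* move starts from $T'$ and returns $u$ to its old parent.

In a move, only $v$ and its ancestors can gain height. Those at distance at least $r$ from $v$ already had height at least $r$. Hence, for every $r$,
$$
N_r(T')\le N_r(T)+r=M_r(T). \tag{2}
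$$

Call a move *$r$-splitting* if $u$ and some sibling of $u$ both have height at least $r$ in $T$. Call it *$r$-joining* if this holds in $T'$. Reversal is a bijection between $r$-splitting and $r$-joining moves. Let $S_r(T)$ and $J_r(T)$ count the moves of these two kinds that start from $T$. We claim that
$$
n(M_r-M_{r+1})\le S_r\le2n(N_r-N_{r+1}), \tag{3}
$$
$$
\tfrac12N_{r+1}(N_{r+1}-2r-3)\le J_r\le N_rN_{r+1}. \tag{4}
$$

For (3), let $d_z$ be the number of children of $z$ with height at least $r$. If $d_z\ge2$, these children $u$ account for $\sum_u(n-|T_u|)$ splitting moves. Their subtrees are disjoint, so this number lies between $n(d_z-1)$ and $nd_z\le2n(d_z-1)$. Also $\sum_zd_z=(N_r-1)_+$, and exactly $N_{r+1}$ vertices have $d_z\ge1$. Thus $\sum_z(d_z-1)_+=(N_r-1)_+-N_{r+1}$, which gives (3).

For (4), a move is $r$-joining exactly when $u$ has height at least $r$, and $v$ has height at least $r+1$ after $T_u$ is deleted. This gives the upper bound. For the lower bound, take two distinct vertices of height at least $r+1$, and name them $u,v$ so that $v\notin T_u$. They give an $r$-joining move unless $v$ is one of the $r+1$ nearest ancestors of $u$. So $J_r\ge\binom{N_{r+1}}2-(r+1)N_{r+1}$, as claimed.

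*Upper bound.* Reversal gives $\mathbb E_\nu J_r\le\kappa\,\mathbb E_\nu S_r$. Put $m_r=\mathbb E_\nu N_r$, a nonincreasing sequence bounded by $n$. By (3), (4) and Jensen's inequality,
$$
m_{r+1}(m_{r+1}-2r-3)\le4\kappa n\,(m_r-m_{r+1}).
$$
Let $R=\lceil\sqrt{\kappa n}\rceil$. If $m_R\ge4R+2$, then for every $r<R$ the left side is at least $m_{r+1}^2/2$. Hence $m_r\ge m_{r+1}+m_{r+1}^2/(8\kappa n)$, and so
$$
\frac1{m_{r+1}}-\frac1{m_r}\ge\frac1{8\kappa n+m_{r+1}}\ge\frac1{9\kappa n}.
$$
Summing gives $m_R\le9\kappa n/R\le9R$. If instead $m_R<4R+2$, then $m_R\le9R$ trivially. By (1), $\mathbb E_\nu\operatorname{diam}T\le20R\le40\sqrt{\kappa n}$.

*Lower bound.* For any move, (2) and (4) give $J_r(T')\le M_r(T)M_{r+1}(T)$. Therefore, by (3),
$$
n\,\mathbb E_\nu\Big[\frac1{M_{r+1}}-\frac1{M_r}\Big]
\le\sum_{(T,u,v)}\frac{\nu(T)}{M_r(T)M_{r+1}(T)}
\le\kappa\sum_{(T,u,v)}\frac{\nu(T')}{J_r(T')}\le\kappa,
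$$
where both sums run over $r$-splitting moves. The last step holds because exactly $J_r(T')$ of these moves have a given result $T'$.

Since $M_0=n$, summing gives $\mathbb E_\nu[1/M_R]\le(1+\kappa R)/n$ for every integer $R\ge1$. If $\operatorname{diam}T<R$, then $M_R=R$. By Markov's inequality,
$$
\nu(\operatorname{diam}T<R)\le R(1+\kappa R)/n\le2\kappa R^2/n.
$$
For $t>1$ take $R=\lceil t\rceil\le2t$. For $t\le1$ the event is empty. ∎

### 3.2 Proof of Theorem 2

Note that $\kappa=1+e^{\beta p_*}$.

**Step 1: on $\mathcal C$, setting one label to zero multiplies $Z$ by at most $\kappa$.** As a function of one weight $w_{xy}$, the partition function is affine. Its slope $Z_{xy}$ is the total weight of the two-component spanning forests that separate $x$ from $y$. Since $w_{xy}$ increases by at most $1$, it suffices to show that $Z_{xy}\le e^{\beta p_*}Z$.

For such a forest $F$, let $W(F)$ be the sum of $w_g$ over the edges $g$ joining its two components. Adding such an edge is a bijection from pairs $(F,g)$ to pairs $(T,g)$ in which $g$ lies on the path $T[x,y]$ from $x$ to $y$. Hence
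$$
Z_{xy}=\sum_Tw_\omega(T)\sum_{g\in T[x,y]}\frac1{W(T-g)}.
$$
As $g$ moves along the path, the size $j$ of the component of $x$ in $T-g$ strictly increases. On $\mathcal C$ we have $W(T-g)\ge e^{-\beta p_*}p_*\,j(n-j)/2$. So the inner sum is at most
$$
\frac{2e^{\beta p_*}}{p_*}\sum_{j=1}^{n-1}\frac1{j(n-j)}\le\frac{2e^{\beta p_*}}{p_*}\cdot\frac{4\log n}{n}\le e^{\beta p_*}.
$$

**Step 2: modify $Z$ off $\mathcal C$.** We use the usual Lipschitz extension formula. For an edge set $D$, let $\omega^D$ be $\omega$ with the labels in $D$ set to zero. Put
$$
\widetilde Z(\omega)=\max_D\,\kappa^{-|D|}Z(\omega^D)\ \ge Z(\omega).
$$
Setting labels to zero preserves $\mathcal C$, so repeated use of Step 1 gives $\widetilde Z=Z$ on $\mathcal C$.

Let $\omega'$ be obtained from any $\omega$ by swapping two labels. At most one coordinate decreases, say that of the edge $h$. Since $Z$ is nonincreasing in each label, $Z((\omega')^D)\le Z(\omega^{D\cup\{h\}})$ for every $D$. Thus
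$$
\widetilde Z(\omega')\le\kappa\,\widetilde Z(\omega). \tag{5}
$$

**Step 3: swap labels.** Define $\rho(T)=\mathbb E[w_\omega(T)/\widetilde Z(\omega)]$. Let $T'=T-f+g$ be an exchange, and let $\omega'$ be $\omega$ with the labels of $f$ and $g$ swapped. Then $\omega'$ has the same law as $\omega$, and $w_{\omega'}(T')=w_\omega(T)$. By (5),
$$
\rho(T')=\mathbb E\big[w_\omega(T)/\widetilde Z(\omega')\big]\ge\rho(T)/\kappa.
$$
So Proposition 5 applies to the probability measure $\nu$ proportional to $\rho$.

By Step 2, $\rho(T)\le\mathbb P(\mathcal T=T)$ for every $T$, and $\rho$ has total mass at least $\mathbb P(\mathcal C)$. Hence, for every set $\mathcal E$ of trees,
$$
\mathbb P(\mathcal T\in\mathcal E)\le\rho(\mathcal E)+\mathbb P(\mathcal C^c)\le\nu(\mathcal E)+o(1).
$$
Under $\nu$, the bounds of Theorem 2 fail with probability at most $8/\lambda^2+40/\lambda\le48/\lambda$. ∎

## 4. High disorder

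Paths are self-avoiding, and the length of a path is its number of edges. When counting paths we orient them and include those of length zero. A connected graph on $s$ vertices therefore has at least $s^2$ paths. Let $L(G)$ be the largest number of vertices on a path in $G$, with $L(G)=0$ if $G$ has no vertices.

### 4.1 Long paths

The following estimate works on both sides of the critical point. The recursion in its proof is the classical one for the survival of a branching process. Blanc-Renaudie [2] uses BK in a similar way to count the inner edges of long paths in critical random digraphs.

**Lemma 6.** *Let $G$ have law $G(m,q)$, and let $\mu>0$ satisfy $mq/(1-q)\le\mu$. The expected number of paths of length $j$ is at most $m\mu^j$. Moreover, for every integer $r\ge1$,*
$$
\mathbb EL(G)\le2r+\frac{4m\mu^r}{r^2}.
$$

*Proof.* The first expectation is at most $m^{j+1}q^j\le m\mu^j$.

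Let $a_r$ be the probability that a path of length $r$ starts at a given vertex $v$. Let $S$ be the set of vertices at which a path of length $r$ starts in $G-v$. Then $\mathbb E|S|\le ma_r$, and $S$ is independent of the edges at $v$. A path of length $r+1$ starts at $v$ exactly when $v$ has a neighbour in $S$. By Jensen's inequality and $1-q\ge e^{-q/(1-q)}$,
$$
a_{r+1}=1-\mathbb E(1-q)^{|S|}\le1-e^{-\mu a_r}\le\frac{\mu a_r}{1+\mu a_r/2}.
$$
The last step is $\tanh y\le y$ with $y=\mu a_r/2$. Thus $1/a_{r+1}\ge1/(\mu a_r)+1/2$, where $1/0=\infty$. From $a_0=1$ and the AM–GM inequality we get
$$
\frac1{a_r}\ge\frac12\sum_{j=0}^r\mu^{-j}\ge\frac r2\,\mu^{-r/2}.
$$

On a longest path, all but at most $2r$ vertices start two edge-disjoint paths of length $r$. By BK, a given vertex does so with probability at most $a_r^2$. Hence $\mathbb EL(G)\le2r+ma_r^2$. ∎

### 4.2 The largest component

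We need only a crude lower bound, which follows from the standard exploration of Martin-Löf [12] and Karp [7].

**Lemma 7.** *Let $x>0$, $c=e^x$ and $p=c/n\le1/2$. If $H$ is a largest component of $G(n,p)$, then*
$$
\mathbb P\big(n-|H|>ne^{-3x/2}\big)=O\Big(\frac{e^{3c}}{nx^3}\Big).
$$

*Proof.* At each step $t=1,\dots,n$, process one discovered but unprocessed vertex. If there is none, first declare a new vertex discovered. Processing a vertex discovers all its undiscovered neighbours.

No pair is examined twice. We may therefore use independent Bernoulli($p$) variables $\xi_{v,t}$, joining an undiscovered $v$ to the vertex processed at step $t$ when $\xi_{v,t}=1$. Let $U_t$ count all $v\in V$ with $\xi_{v,1}=\dots=\xi_{v,t}=0$. Then $Y_t=U_t/(n(1-p)^t)$ is a martingale with $Y_0=1$. Writing $t=sn$,
$$
\operatorname{Var}Y_t=\frac{(1-p)^{-t}-1}{n}\le\frac{e^{2cs}-1}{n}\le\frac{se^{2c}}n.
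$$

Put $s_0=e^{-3x/2}-e^{-7x/4}$ and $s_1=1-e^{-7x/4}$. If no component is completed at a step $t\in[s_0n,s_1n]$, then $|H|\ge(s_1-s_0)n=n(1-e^{-3x/2})$, as desired.

Suppose a component is completed at such a step $t=sn$. Then $n-t$ vertices are undiscovered, so $U_t\ge n-t$ and $Y_t\ge(1-s)e^{cs}$. Using $-\log(1-s)\le s/\sqrt{1-s}$, we obtain
$$
Y_t-1\ge cs+\log(1-s)\ge s_0\big(e^x-e^{7x/8}\big)
\ge\frac x4e^{-7x/4}\cdot\frac x8e^{7x/8}\ge\frac{x^2}{32c}.
$$
Since $s_1\le2x$, the Kolmogorov–Doob inequality bounds the probability of this by
$$
\frac{2xe^{2c}}n\Big(\frac{32c}{x^2}\Big)^2=O\Big(\frac{e^{3c}}{nx^3}\Big).\qquad∎
$$

### 4.3 Proof of Theorem 3

We use one property of an $\eta$-minimal tree $T$:

> $(*)$ If $u$ and $v$ are connected in $G(p)$, then their path in $T$ lies in $G(p+\eta)$.

Indeed, let $g$ be an edge of $G(p)$ outside $T$. Every edge on the tree path between the ends of $g$ can be exchanged for $g$, so it has label at most $p+\eta$. Thus the ends of every edge of $G(p)$ are connected in $T\cap G(p+\eta)$, which gives $(*)$.

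**The scales.** Put $\varepsilon=\lambda n^{-1/3}\le1$, so that $n\eta=\varepsilon/10$. Define
$$
x_i=(4/5)^i\log(np_*),\qquad c_i=e^{x_i},\qquad p_i=c_i/n,\qquad q_i=p_i+\eta.
$$
Let $k$ be the last index with $x_k\ge\varepsilon$, so that $x_k<5\varepsilon/4$. The parameters $p_i$ decrease from $p_0=p_*$ towards the critical value $1/n$. Since $q_i\le21\log n/n=o(\varepsilon)$,
$$
\frac{nq_i}{1-q_i}\le e^{x_i+\varepsilon/10+2q_i}\le e^{x_i+\varepsilon/8}. \tag{6}
$$

Rank vertex sets by size, breaking ties by their smallest vertex. Let $H_i$ be the vertex set of the top-ranked component of $G(p_i)$. For $1\le i\le k$ put
$$
\mathcal A_i=\{n-|H_i|\le ne^{-3x_i/2}\},\qquad\Gamma_i=G(q_{i-1})-H_i,\qquad\mu_i=e^{-x_i/8}.
$$
Let $\mathcal G$ be the event that $H_0=V$ and that, for all $1\le i\le k$, the event $\mathcal A_i$ holds and $H_{i-1}$ meets $H_i$.

**Step 1: each $\Gamma_i$ is subcritical.** Fix $S\subseteq V$ with $m=n-|S|\le ne^{-3x_i/2}$. The event $\{H_i=S\}$ is the intersection of two events:

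- $S$ is a component of $G(p_i)$. This depends only on the labels of edges meeting $S$.
- No component of $G(p_i)-S$ outranks $S$. This depends only on the other labels, and is increasing in them.

Both $L(G(q_{i-1})-S)$ and the number of paths in $G(q_{i-1})-S$ are decreasing functions of those other labels. By Harris's inequality, their expectations given $H_i=S$ are at most the corresponding expectations in $G(m,q_{i-1})$. By (6),
$$
\frac{mq_{i-1}}{1-q_{i-1}}\le\exp\Big(-\frac{3x_i}2+\frac{5x_i}4+\frac\varepsilon8\Big)\le\mu_i.
$$
So Lemma 6 applies with $\mu=\mu_i$. Take $r=\lceil(n/x_i)^{1/4}\rceil$ and use $\mu_i^r\le8/(x_ir)$. Averaging over $S$ gives
$$
\mathbb E\big[\mathbf 1_{\mathcal A_i}\,\#\{\text{paths in }\Gamma_i\}\big]\le\frac n{1-\mu_i},
\qquad
\mathbb E\big[\mathbf 1_{\mathcal A_i}L(\Gamma_i)\big]\le36\Big(\frac n{x_i}\Big)^{1/4}. \tag{7}
$$

**Step 2: $\mathcal G$ is likely.** Suppose $\mathcal A_i$ holds but $H_{i-1}$ misses $H_i$. Then $H_{i-1}$ is connected in $\Gamma_i$, and $|H_{i-1}|\ge|H_i|\ge n(1-\mu_i)$. So $\Gamma_i$ has at least $n^2(1-\mu_i)^2$ paths. By (7), this has probability at most
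$$
\frac1{n(1-\mu_i)^3}=O\Big(\frac{e^{3c_i}}{nx_i^3}\Big),
$$
where we used $1-e^{-y}\ge ye^{-y}$. Together with Lemmas 4 and 7, this gives
$$
\mathbb P(\mathcal G^c)\le o(1)+O\Big(\sum_{i=1}^k\frac{e^{3c_i}}{nx_i^3}\Big)=O(\lambda^{-3})+o(1). \tag{8}
$$
For the last equality, recall that the $x_i$ form a geometric sequence. The terms with $x_i\le1$ sum to $O(1/(n\varepsilon^3))=O(\lambda^{-3})$. The others sum to $O(e^{3c_1}/n)=o(1)$, because $c_1=(20\log n)^{4/5}=o(\log n)$.

**Step 3: the upper bound.** Assume $\mathcal G$, and let $T$ be $\eta$-minimal. From any $v\in H_{i-1}$, follow the tree path to a vertex of $H_{i-1}\cap H_i$. By $(*)$ this path lies in $G(q_{i-1})$, so it stays in $\Gamma_i$ until it first meets $H_i$. Thus $v$ is within tree distance $L(\Gamma_i)$ of $H_i$.

Also by $(*)$, tree paths between vertices of $H_k$ lie in $G(q_k)$. Since $H_0=V$,
$$
\operatorname{diam}T\le X:=L(G(q_k))+2\sum_{i=1}^k\mathbf 1_{\mathcal A_i}L(\Gamma_i).
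$$
The variable $X$ does not depend on $T$. By (6), Lemma 6 applies to $G(q_k)$ with $\mu=e^{2\varepsilon}$. Taking $r=\lceil1/\varepsilon\rceil$ there, and summing the geometric series from (7),
$$
\mathbb EX=O\big(\varepsilon^{-1}+n\varepsilon^2+(n/\varepsilon)^{1/4}\big)=O(\lambda^2n^{1/3}).
$$
Hence $\mathbb P(X>\lambda^3n^{1/3})=O(1/\lambda)$.

**Step 4: the lower bound.** On $\mathcal G$ we have $|H_k|\ge n(1-e^{-3\varepsilon/2})\ge n\varepsilon/2$. Suppose in addition that some $\eta$-minimal tree has diameter less than $1/\varepsilon=n^{1/3}/\lambda$. By $(*)$, every ordered pair of vertices of $H_k$ is then joined in $G(q_k)$ by a path of length less than $1/\varepsilon$. So $G(q_k)$ has at least $n^2\varepsilon^2/4$ paths of length less than $1/\varepsilon$.

By Lemma 6, the expected number of such paths is at most
$$
\sum_{0\le j<1/\varepsilon}ne^{2\varepsilon j}=O(n/\varepsilon).
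$$
By Markov's inequality, this situation has probability $O(1/(n\varepsilon^3))=O(\lambda^{-3})$.

Steps 3 and 4, together with (8), prove Theorem 3. This completes the proof of Theorem 1. ∎
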